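\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\En}{\mathbf{1}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

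\begin{document}

\title[A short proof of regularity for degenerate equations]
{A short proof of the regularity of entropy solutions to
stochastic degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Erceg, Karlsen and Mitrovi\'c
on the space-time regularity of entropy solutions to anisotropic
degenerate parabolic equations with stochastic forcing. We keep only a
small fraction of the diffusion in the kinetic operator, turn the rest
into a first-order source by the chain rule, and test the equation
against a resolvent kernel. The tools are a Gaussian formula for the
resolvent, Plancherel's theorem and the It\^o isometry. If $\alpha$ is
the non-degeneracy exponent, the velocity averages are shown to lie in
$H^s_{\loc}$ for all $s<\alpha/(6\alpha+3)$, in any dimension. This
improves both the differentiability and the integrability in the
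original theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic convection--diffusion
equation
\begin{equation}\label{d-p}
  \pa_t u+\Div_x\mff(u)=\Div_x\bigl(a(u)\nabla_x u\bigr)
  +\sum_{\ell\ge1}b_\ell(t,x,u)\,\dot W_\ell(t)
\end{equation}
on $\R^{d+1}_+:=(0,\infty)\times\R^d$, driven by independent real
Wiener processes $W_\ell$. Our hypotheses on the coefficients are:
\begin{itemize}
  \item[({\bf a})] The flux $\mff:\R\to\R^d$ is of class $C^2$. We
  write $f:=\mff'$.
  \item[({\bf b})] The matrix $a:\R\to\R^{d\times d}$ is of class
  $C^1$, symmetric and positive semi-definite. We write
  $\sigma:=a^{1/2}$ for its principal square root, which is continuous.
  \item[({\bf c})] The $b_\ell$ are Borel functions, and
  $B^2:=\sum_\ell b_\ell^2$ is locally bounded in $(t,x,\lambda)$.
\end{itemize}

Since $a$ may be singular, solutions can develop shocks, and one works
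with entropy solutions. Their well-posedness is due to Chen and Perthame
\cite{CP} in the deterministic anisotropic case; see \cite{DHV,GH} for
equations with noise. Following Lions, Perthame and Tadmor \cite{LPT},
the entropy inequalities are encoded in one linear equation for
$h:=\En_{\lambda<u(t,x)}$, namely
\begin{equation}\label{kinetic}
  \pa_t h+f(\lambda)\cdot\nabla_x h-a(\lambda):D_x^2h
  =\pa_\lambda\bigl(\zeta-\tfrac12B^2\delta_u\bigr)
  +\sum_{\ell\ge1}b_\ell\,\delta_u\,\dot W_\ell .
\end{equation}
Here $\zeta$ is a non-negative random measure and
$\delta_u=-\pa_\lambda h$ is the Dirac mass at $\lambda=u(t,x)$.
Information on $u$ is recovered from the velocity averages
\[
  \overline h:=\int_\R h\,\rho\,d\lambda=F_\rho(u),
  \qquad F_\rho(v):=\int_{-\infty}^v\rho(\lambda)\,d\lambda .
\]

Tadmor and Tao \cite{TT} obtained fractional Sobolev bounds for these
averages in the absence of noise, and Gess and Hofmanov\'a \cite{GH}
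obtained spatial bounds with noise. Both works require control of the
sublevel sets of the symbol of \eqref{kinetic} and also of its
$\lambda$-derivative on those sets. The second requirement was removed
by Erceg and Mitrovi\'c \cite{EM} for deterministic equations and by
Erceg, Karlsen and Mitrovi\'c \cite{EKM} for \eqref{d-p}; see \cite{N}
for related averaging lemmas. To state the remaining condition, put
\[
  \cQ(\xi,\lambda):=\bigl(\xi_0+f(\lambda)\cdot\txi\bigr)^2
  +a(\lambda)\txi\cdot\txi,
  \qquad \xi=(\xi_0,\txi)\in\R\times\R^d .
\]
One assumes that, for a compact interval $I$ and some
$\alpha,\delta_0>0$,
\begin{equation}\label{non-deg}
  \sup_{\abs{\xi}=1}
  \meas\bigl\{\lambda\in I:\cQ(\xi,\lambda)\le\delta\bigr\}
  \lesssim\delta^\alpha,\qquad 0<\delta<\delta_0 .
\end{equation}
Under \eqref{non-deg}, and hypotheses that imply ({\bf a})--({\bf c}),
it is proved in \cite[Theorems 1.1 and 3.6]{EKM} that
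$\overline h\in L^{q_*}(\Omega;W^{s,q_*}_{\loc}(\R^{d+1}_+))$ for all
$\rho\in C^1_c(I)$ and $0<s<s_*$, where
\begin{equation}\label{old-exp}
  q_*=\frac{\alpha+2(d+4)}{\alpha+d+4},\qquad
  s_*=\frac{\alpha}{6\alpha+12(d+4)} .
\end{equation}

Our purpose is to give a simpler proof of that theorem. The argument
yields the following stronger statement, which is made precise in
Section \ref{sec:regularity}.

\begin{theorem}\label{thm:intro}
Assume {\rm({\bf a})--({\bf c})} and \eqref{non-deg}, and let $u$ be an
entropy solution of \eqref{d-p}. Then, for every $\rho\in C^1_c(I)$,
\[
  F_\rho(u)\in L^2\bigl(\Omega;H^s_{\loc}(\R^{d+1}_+)\bigr),
  \qquad 0<s<s_0:=\frac{\alpha}{6\alpha+3}.
\]
In particular,
$F_\rho(u)\in L^{q_*}(\Omega;W^{s,q_*}_{\loc}(\R^{d+1}_+))$ for
$0<s<s_*$. On a bounded open set $\cO\Subset\R^{d+1}_+$ where $u$ a.s.\
takes its values in a fixed compact subinterval of $I^\circ$, the
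solution $u$ itself has this regularity.
\end{theorem}

As in \cite{EM,EKM}, the starting point is that the chain rule of
\cite{CP} lets one write the diffusion term in \eqref{kinetic} in a
second way, as $\Div_x(\sigma\beta)$ with a measure $\beta$. In
\cite{EKM} the two resulting equations are combined through cutoffs that
depend on frequency and velocity. The multipliers so obtained are
estimated in $L^1$ by a further dyadic decomposition and anisotropic
rescalings. The noise is handled by fractional time regularity of It\^o
integrals and a fractional Leibniz rule, and the proof ends with real
interpolation of Bochner--Besov spaces.

We take instead a \emph{convex combination} of the two equations, with a
constant weight $\kappa\in(0,1]$. The operator on the left becomes
\begin{equation}\label{L-def}
  L:=\pa_t+f(\lambda)\cdot\nabla_x-\kappa\,a(\lambda):D^2_x .
\end{equation}
For each $\lambda$, the resolvent $(1+\tau L)^{-1}$ is convolution with
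a probability measure, so the required $L^1$ bounds can be read off from
a formula. We then show that the part of $\overline h$ at frequency
$1/\eta$ has, locally, a mean square of size at most
\[
  \Bigl(\frac\eta\tau\Bigr)^{2\alpha}
  +\Bigl(\frac\tau\kappa\Bigr)^{1/2}
  +\frac{\kappa\tau^2}{\eta^2}.
\]
The first term comes from \eqref{non-deg}, the second from the diffusion
that was moved to the right-hand side, and the third from $\zeta$ and
the noise. For $\kappa=1$, the first and third terms cannot both be
small. For $\tau\ll\kappa\ll(\eta/\tau)^2\ll1$, all three are.

Adding a damping term to a kinetic equation and inverting the resulting
operator explicitly is a known device. It is used by Bouchut and
Desvillettes \cite{BD}, in physical space by Jabin and Vega \cite{JV},
and recently, for variable vector fields, in \cite{AGV}. For stochastic
equations, Duhamel's formula with added regularizing operators appears
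in \cite{DV,ChenPang}, and \cite{GS} treats degenerate diffusion with a
stochastic flux. The splitting into an $L^2$ part and an $L^1$ part goes
back at least to \cite{LPT}. What we add is the weight $\kappa$, which
does the work of the cutoffs in \cite{EKM}, and an $L^2$ estimate that
makes the noise no more costly than $\zeta$.

Section \ref{sec:background} recalls the notion of solution and derives
the equation we work with. The theorem is proved in Section
\ref{sec:regularity}, and Section \ref{sec:discussion} comments on the
exponents and the hypotheses.

\section{Background material}\label{sec:background}

\subsection{Stochastic framework and kinetic formulation}

The $W_\ell$ are Wiener processes on a filtered probability space
$(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfying the usual
conditions, and $E$ is the expectation. We write $z=(t,x)$ and
$\norm{\cdot}_p$ for the norm of $L^p(\R^{d+1})$. The operators
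$\nabla$, $\Div$ and $D^2$ act in $x$. Locally integrable functions are
identified with measures. The measure $\delta_u$ and the noise term
$\cN:=\sum_\ell b_\ell\delta_u\dot W_\ell$ act on test functions
$\varphi(z,\lambda)$ by
\[
  \langle\delta_u,\varphi\rangle=\int\varphi(z,u(z))\,dz,\qquad
  \langle\cN,\varphi\rangle=\sum_{\ell\ge1}\int_0^\infty\!\!\int_{\R^d}
  (b_\ell\,\varphi)(z,u(z))\,dx\,dW_\ell(t).
\]

As in \cite{EKM}, entropy solutions are understood through their kinetic
formulation. We need only the following part of that notion.

\begin{definition}\label{def:sol}
A predictable random field $u$ on $\R^{d+1}_+$ is a \emph{local kinetic
solution} of \eqref{d-p} if there are a non-negative random measure
$\zeta$ on $\R^{d+1}_+\times\R$ and a random vector field $V$ on
$\R^{d+1}_+$ such that:
\begin{itemize}
  \item[(i)] $\zeta$ and $\abs{V}^2\,dz$ have finite expected mass on
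  compact sets;
  \item[(ii)] for each $\varphi\in C_c^\infty(\R^{d+1}_+\times\R)$,
  equation \eqref{kinetic} tested against $\varphi$ holds a.s.;
  \item[(iii)] for each $0\le\varrho\in C_c(\R)$, a.s.\ in
  $\mathcal D'(\R^{d+1}_+)$,
  \[
    \sum_{j=1}^d\pa_{x_j}\int_0^u\varrho(\lambda)\sigma_{kj}(\lambda)
    \,d\lambda=\varrho(u)V_k,\qquad k=1,\dots,d .
  \]
\end{itemize}
\end{definition}

The solutions in \cite[Section 2]{EKM} are of this kind, with
$V=\Div\int_0^u\sigma\,d\lambda$. Item (i) is the energy bound
associated with the entropy $u^2/2$, and (iii) is the chain rule
included in the notion of solution since \cite[Definition 2.1]{CP}.

Call $\varphi(z,\lambda)$ \emph{admissible} if it vanishes for large
$\abs\lambda$, and if $\varphi$, $\pa_\lambda\varphi$ and all
$z$-derivatives of $\varphi$ are continuous. Mollifying in $\lambda$
extends (ii) to admissible $\varphi$ with compact support in
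$\R^{d+1}_+\times\R$. The stochastic term passes to the limit by
({\bf c}) and the It\^o isometry.

\subsection{The chain rule}

Set $\beta:=V\delta_u$. Then (iii) says that $\sigma\nabla h=\beta$.
More precisely, let $\Phi(z,\lambda)$ be a vector field with compact
support in $\R^{d+1}_+\times\R$ that is continuous together with all its
$z$-derivatives. Then, a.s.,
\begin{equation}\label{chain}
  \iint h\,\Div(\sigma\Phi)\,d\lambda\,dz
  =-\int V(z)\cdot\Phi(z,u(z))\,dz .
\end{equation}
Indeed, for $\Phi=\phi(z)\varrho(\lambda)$ with $\varrho\ge0$ this is
(iii). The piecewise linear interpolants of a general $\Phi$ in
$\lambda$ are finite sums of such products. They converge uniformly to
$\Phi$, together with their $x$-gradients, and \eqref{chain} follows.
This form of the chain rule also appears in \cite{GS}.

\subsection{Final form of the kinetic equation}

Fix $\chi\in C_c^\infty(\R^{d+1}_+)$ and put $g:=\chi h$, extended by
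zero to $\R^{d+1}\times\R$.

\begin{lemma}\label{lem:equation}
Let $0<\kappa\le1$ and let $L$ be given by \eqref{L-def}. For each
admissible test function, the equation
\begin{equation}\label{final}
  Lg=m_0+\Div(\sigma m_1)+\pa_\lambda m_2+\chi\cN
\end{equation}
holds a.s., where
\begin{align*}
  m_0&:=h\,(\pa_t\chi+f\cdot\nabla\chi)-\nabla\chi\cdot\sigma\beta,\\
  m_1&:=(1-\kappa)\chi\beta-\kappa h\,\sigma\nabla\chi,\\
  m_2&:=\chi\bigl(\zeta-\tfrac12B^2\delta_u\bigr).
\end{align*}
The expected total variations $E\abs{m_j}(\R^{d+1}\times I)$ are bounded
uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible. Test \eqref{kinetic} against $\chi\varphi$,
and rewrite the diffusion term by \eqref{chain} with
$\Phi=\sigma\nabla(\chi\varphi)$. This gives the weak form of
\[
  (\pa_t+f\cdot\nabla)g
  =m_0+\Div(\sigma\chi\beta)+\pa_\lambda m_2+\chi\cN .
\]
Next, \eqref{chain} with $\Phi=\chi\sigma\nabla\varphi$ is the weak form
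of
\[
  a:D^2g=\Div\bigl(\sigma(\chi\beta+h\,\sigma\nabla\chi)\bigr).
\]
Subtracting $\kappa$ times the second identity from the first gives
\eqref{final}. The bound on the $m_j$ follows from $0\le h\le1$,
({\bf c}) and Definition \ref{def:sol}(i).
\end{proof}

\section{The regularity result}\label{sec:regularity}

We begin with two lemmas on the resolvent of $L$. With the convention
$\widehat\phi(\xi)=\int e^{-iz\cdot\xi}\phi(z)\,dz$, the symbol of $L$
is
\[
  \cL(\xi,\lambda)=i\bigl(\xi_0+f(\lambda)\cdot\txi\bigr)
  +\kappa\,a(\lambda)\txi\cdot\txi .
\]
For $\tau>0$, let $R=R_\lambda$ be the Fourier multiplier with symbol
$(1+\tau\cL)^{-1}$. Since $\operatorname{Re}\cL\ge0$, it maps Schwartz
functions on $\R^{d+1}$ to Schwartz functions.

\begin{lemma}\label{lem:resolvent}
For every $\lambda\in\R$ and every Schwartz function $\phi$,
\[
  \norm{R\phi}_1\le\norm{\phi}_1,\qquad
  \norm{\sigma\nabla R\phi}_1\le\frac{C_d}{\sqrt{\kappa\tau}}
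  \norm{\phi}_1,\qquad
  \sup_{t}\norm{R\phi(t,\cdot)}_{L^1(\R^d)}\le\frac1\tau\norm{\phi}_1 .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian density on $\R^d$. Then
\begin{equation}\label{R-formula}
  R\phi(t,x)=\frac1\tau\int_0^\infty e^{-r/\tau}\int_{\R^d}
  \phi\bigl(t-r,\,x-rf-\sqrt{2\kappa r}\,\sigma y\bigr)
  \gamma(y)\,dy\,dr,
\end{equation}
because the right-hand side has Fourier transform
$\widehat\phi\,\tau^{-1}\int_0^\infty e^{-r/\tau}e^{-r\cL}\,dr
=\widehat\phi\,(1+\tau\cL)^{-1}$.
Thus $R\phi$ is an average of translates of $\phi$, which is the first
bound. For the third, integrate \eqref{R-formula} in $x$ only and use
$e^{-r/\tau}\le1$. For the second, integration by parts in $y$ shows
that applying $\sigma\nabla$ to \eqref{R-formula} replaces $\gamma$ by
$(2\kappa r)^{-1/2}\nabla\gamma$. It remains to note that
$\tau^{-1}\int_0^\infty e^{-r/\tau}(2\kappa r)^{-1/2}\,dr
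=\sqrt{\pi/(2\kappa\tau)}$.
\end{proof}

The non-degeneracy condition enters only through the next lemma.

\begin{lemma}\label{lem:nondeg}
Assume \eqref{non-deg} and fix an integer $n>\alpha$. Uniformly in
$0<\tau\le\kappa$ and $\xi\ne0$,
\[
  \int_I\abs{1+\tau\cL(\xi,\lambda)}^{-2n}\,d\lambda
  \lesssim(\tau\abs\xi)^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
Since $\tau\le\kappa$,
\[
  \abs{1+\tau\cL}^2=\bigl(1+\tau\kappa\,a\txi\cdot\txi\bigr)^2
  +\tau^2\bigl(\xi_0+f\cdot\txi\bigr)^2\ge1+\tau^2\cQ .
\]
As $I$ is bounded, \eqref{non-deg} holds for all $\delta>0$ with a
larger constant. By homogeneity,
$\meas\{\lambda\in I:\tau^2\cQ\le r\}\lesssim
r^\alpha(\tau\abs\xi)^{-2\alpha}$ for all $r>0$. Hence
\[
  \int_I\frac{d\lambda}{(1+\tau^2\cQ)^{n}}
  =n\int_0^\infty
  \frac{\meas\{\lambda\in I:\tau^2\cQ\le r\}}{(1+r)^{n+1}}\,dr
  \lesssim(\tau\abs\xi)^{-2\alpha}.\qedhere
\]
\end{proof}

We can now prove the main result. It implies Theorem \ref{thm:intro}.
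Indeed, $\overline h=F_\rho(u)$, and the exponents \eqref{old-exp}
satisfy $1<q_*<2$ and $s_*<s_0$. For the last assertion of Theorem
\ref{thm:intro}, take $\rho=1$ on the given subinterval, so that
$F_\rho(u)-u$ is constant on $\cO$.

\begin{theorem}\label{thm:main}
Assume {\rm({\bf a})--({\bf c})} and \eqref{non-deg}. Let $u$ be a local
kinetic solution of \eqref{d-p}, let $\rho\in C^1_c(I)$, and let
$0<s<s_0=\alpha/(6\alpha+3)$. Then
\[
  E\norm{\chi\overline h}_{H^s(\R^{d+1})}^2<\infty
  \qquad\text{for every }\chi\in C_c^\infty(\R^{d+1}_+).
\]
Moreover, $\overline h\in L^q(\Omega;W^{s,q}(\cO))$ for all $1\le q\le2$
and all bounded open sets $\cO\Subset\R^{d+1}_+$.
\end{theorem}

\begin{proof}
Fix an integer $n>\alpha$ and a real Schwartz function $\psi$ on
$\R^{d+1}$ such that $\widehat\psi$ has compact support, vanishes for
$\abs\xi\le1/2$, and equals one for $1\le\abs\xi\le2$. For parameters
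$0<\eta\le\tau\le\kappa\le1$, put
\[
  \psi_\eta(z):=\eta^{-d-1}\psi(z/\eta),\qquad
  w:=\psi_\eta*(\chi\overline h).
\]
We will estimate $E\norm{w}_2^2$. Implicit constants do not depend on
$\eta$, $\tau$, $\kappa$, $\lambda$ or $\omega$. Step I constructs a
kernel, Step II uses it to split $w$ into three parts, Steps III and IV
estimate these parts, and Step V chooses the parameters.

\step{Step I.}
Define
\[
  K(\cdot,\lambda):=\tau\rho(\lambda)\sum_{j=1}^nR_\lambda^j\psi_\eta .
\]
Its Fourier transform is smooth and compactly supported in $\xi$, and
$C^1$ in $\lambda$. Hence $K$ is admissible, and it vanishes for
$\lambda\notin I$. Because $\tau LR=\mathrm{Id}-R$, the sum telescopes:
\begin{equation}\label{LK}
  LK=\rho\,\psi_\eta-\rho\,R^n\psi_\eta .
\end{equation}
Differentiating the symbol of $R^j$ gives
\[
  \pa_\lambda\bigl(R^j\psi_\eta\bigr)
  =-j\tau R^{j+1}\bigl(f'\cdot\nabla\psi_\eta
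  -\kappa\,a':D^2\psi_\eta\bigr).
\]
We have $\norm{\psi_\eta}_1\lesssim1$,
$\norm{\nabla\psi_\eta}_1\lesssim\eta^{-1}$ and
$\norm{D^2\psi_\eta}_1\lesssim\eta^{-2}$. Lemma \ref{lem:resolvent}
therefore yields, for every $\lambda$,
\begin{gather}
  \norm{K}_1\lesssim\tau,\qquad
  \norm{\sigma\nabla K}_1\lesssim\Bigl(\frac\tau\kappa\Bigr)^{1/2},
  \qquad
  \sup_t\norm{K(t,\cdot,\lambda)}_{L^1(\R^d)}\lesssim1,
  \label{K-bounds}\\
  \norm{\pa_\lambda K}_1
  \lesssim\tau+\frac{\tau^2}{\eta}+\frac{\kappa\tau^2}{\eta^2}
  \lesssim\frac{\kappa\tau^2}{\eta^2}.
  \label{dK-bound}
\end{gather}
The last inequality uses $\eta\le\tau\le\kappa$.

\step{Step II.}
For a kernel $G(z,\lambda)$ and a measure $m$, write
\[
  (G\star m)(z'):=\int G(z'-z,\lambda)\,m(dz,d\lambda),
\]
with the scalar product when both are vector-valued. Fix
$z'=(t',x')\in\R^{d+1}$ and test \eqref{final} against the deterministic
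function $(z,\lambda)\mapsto K(z'-z,\lambda)$. The left-hand side is
$((LK)\star g)(z')$, and $(\rho\psi_\eta)\star g=w$. So \eqref{LK}
gives, a.s.,
\begin{equation}\label{split}
  w(z')=w_0(z')+w_1(z')+w_2(z'),
\end{equation}
where
\begin{align*}
  w_0&:=(\rho R^n\psi_\eta)\star g,\\
  w_1&:=K\star m_0+(\sigma\nabla K)\star m_1-(\pa_\lambda K)\star m_2,\\
  w_2(z')&:=\sum_{\ell\ge1}\int_0^\infty\!\!\int_{\R^d}
  \chi(z)\,b_\ell(z,u(z))\,K(z'-z,u(z))\,dx\,dW_\ell(t).
\end{align*}
The functions $w$, $w_0$ and $w_1$ are continuous in $z'$. Thus
$w-w_0-w_1$ is a jointly measurable version of $w_2$. We use this
version, so that a.s.\ \eqref{split} holds for all $z'$.

\step{Step III.}
The Fourier transform of $w_0$ is
\[
  \widehat{w_0}(\xi)=\widehat\psi(\eta\xi)\int_I
  \frac{\rho(\lambda)\,\widehat g(\xi,\lambda)}
  {(1+\tau\cL(\xi,\lambda))^{n}}\,d\lambda,
\]
and it vanishes for $\abs\xi\le1/(2\eta)$. By the Cauchy--Schwarz
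inequality in $\lambda$, Lemma \ref{lem:nondeg} and Plancherel's
theorem,
\begin{equation}\label{w0}
  \norm{w_0}_2^2\lesssim\Bigl(\frac\eta\tau\Bigr)^{2\alpha}
  \int_I\norm{g(\cdot,\lambda)}_2^2\,d\lambda
  \lesssim\Bigl(\frac\eta\tau\Bigr)^{2\alpha}.
\end{equation}

If $G$ vanishes for $\lambda\notin I$, Tonelli's theorem gives
\[
  \norm{G\star m}_1\le\sup_\lambda\norm{G(\cdot,\lambda)}_1\;
  \abs{m}(\R^{d+1}\times I).
\]
Together with Lemma \ref{lem:equation}, \eqref{K-bounds},
\eqref{dK-bound} and $\tau\le(\tau/\kappa)^{1/2}$, this shows that
\begin{equation}\label{w1}
  E\norm{w_1}_1\lesssim\Bigl(\frac\tau\kappa\Bigr)^{1/2}
  +\frac{\kappa\tau^2}{\eta^2}.
\end{equation}

\step{Step IV.}
By ({\bf c}), $B^2$ is bounded on $\supp\chi\times I$. The It\^o
isometry and Minkowski's inequality in $\ell^2$ give
$E\abs{w_2(z')}^2\lesssim E\int_0^\infty J(t,z')^2\,dt$, where
\[
  J(t,z'):=\int_{\R^d}\abs{\chi(t,x)}\,
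  \bigl|K(t'-t,x'-x,u(t,x))\bigr|\,dx .
\]
We bound one factor $J$ pointwise and the other in $L^1(dx')$. Since $K$
vanishes for $\lambda\notin I$, we have
$\sup_\lambda\abs{K}\le\int_I\abs{\pa_\lambda K}\,d\lambda$. Hence
\[
  J(t,z')\lesssim k(t'-t),\qquad
  k(r):=\int_I\int_{\R^d}\abs{\pa_\lambda K(r,x,\lambda)}\,dx\,d\lambda .
\]
On the other hand, $u(t,x)$ does not depend on $x'$. Integrating first
in $x'$ and using the last bound in \eqref{K-bounds}, we get
\[
  \int_{\R^d}J(t,t',x')\,dx'\lesssim\norm{\chi(t,\cdot)}_{L^1(\R^d)} .
\]
These two bounds and \eqref{dK-bound} give
\begin{equation}\label{w2}
  E\norm{w_2}_2^2\lesssim
  \iint k(t'-t)\norm{\chi(t,\cdot)}_{L^1(\R^d)}\,dt'\,dt
  =\norm{k}_{L^1(\R)}\norm{\chi}_1
  \lesssim\frac{\kappa\tau^2}{\eta^2}.
\end{equation}

\step{Step V.}
Since $0\le h\le1$, we have
$\abs w\le M:=\norm{\psi}_1\norm{\chi}_\infty\norm{\rho}_{L^1(\R)}$.
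Multiplying \eqref{split} by $w$, we obtain
\[
  w^2\le\tfrac12w^2+w_0^2+w_2^2+M\abs{w_1}.
\]
By \eqref{w0}, \eqref{w1} and \eqref{w2},
\begin{equation}\label{key}
  E\norm{w}_2^2\lesssim\Bigl(\frac\eta\tau\Bigr)^{2\alpha}
  +\Bigl(\frac\tau\kappa\Bigr)^{1/2}+\frac{\kappa\tau^2}{\eta^2}.
\end{equation}
Given $\eta\in(0,1]$, define $\delta$, $\tau$ and $\kappa$ by
\[
  \eta=\delta^{6\alpha+3},\qquad\tau=\delta^{6\alpha+2},\qquad
  \kappa=\delta^{2\alpha+2}.
\]
Then $\eta\le\tau\le\kappa\le1$, and each of the three terms in
\eqref{key} equals $\delta^{2\alpha}=\eta^{2s_0}$. Taking $\eta=2^{-j}$
and using Plancherel's theorem, we find
\[
  E\int_{2^j\le\abs\xi\le2^{j+1}}
  \bigl|\widehat{\chi\overline h}(\xi)\bigr|^2\,d\xi
  \lesssim2^{-2s_0j},\qquad j=0,1,\dots
\]
Multiply by $2^{2sj}$ and sum over $j$. The frequencies $\abs\xi\le1$
are controlled by $\norm{\chi\overline h}_2\lesssim1$. This proves the
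first assertion.

For the second, take $\chi=1$ on $\cO$ and $s<s'<s_0$. For the measure
$\abs{z-z'}^{-d-1}\,dz\,dz'$ on $\cO\times\cO$, the function
$\abs{z-z'}^{s'-s}$ lies in $L^p$ for every $1\le p\le\infty$.
H\"older's inequality, applied to the Gagliardo seminorm, therefore
gives
\[
  \norm{\overline h}_{W^{s,q}(\cO)}
  \lesssim\norm{\overline h}_{W^{s',2}(\cO)}
  \lesssim\norm{\chi\overline h}_{H^{s'}(\R^{d+1})}.
\]
The right-hand side is in $L^2(\Omega)\subset L^q(\Omega)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{(i) The exponents}
The exponent $s_0$ does not depend on $d$ and is the same with and
without noise. For $B\equiv0$, it is observed in \cite[Section 4]{EKM}
that $s_*$ can be replaced by $2s_*$. We have $s_0>2s_*$ exactly when
$\alpha<2d+7$, and this covers all cases in which $a$ is singular at
some point of $I$. Indeed, if $a(\lambda_0)\txi=0$ with
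$\lambda_0\in I$ and $\txi\ne0$, take $\xi_0=-f(\lambda_0)\cdot\txi$.
Then $\cQ(\xi,\lambda)\lesssim\abs{\lambda-\lambda_0}$ on $I$, which
forces $\alpha\le1$. We do not claim that $s_0$ is optimal. When the
additional hypotheses of \cite{TT,GH} hold, those works can give larger
exponents.

\subsection*{(ii) The nonhomogeneous symbol}
Suppose that \eqref{non-deg} holds with $\cQ$ replaced by
$\abs{\xi_0+f\cdot\txi}+a\txi\cdot\txi$, a variant considered in
\cite[Section 4]{EKM}. This quantity is at most $2\sqrt\delta$ wherever
$\cQ\le\delta\le1$, so \eqref{non-deg} itself holds with exponent
$\alpha/2$. Theorem \ref{thm:main} then applies for
$s<\alpha/(6\alpha+6)$, a range that again contains $(0,s_*)$.

\subsection*{(iii) Lipschitz coefficients}
Like the theorem of \cite{EKM}, Theorem \ref{thm:main} remains true if
$f$ and $a$ are only locally Lipschitz. The three lemmas are unaffected.
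The kernel $K$ is now Lipschitz in $\lambda$ with values in the Schwartz
space, and \eqref{dK-bound} holds for a.e.\ $\lambda$. In Step II, test
against the mollification $K_\varepsilon$ of $K$ in $\lambda$, and use a
slightly larger interval than $I$ in the estimates of $w_1$ and $w_2$.
The bound \eqref{dK-bound} and the first and last bounds in
\eqref{K-bounds} hold for $K_\varepsilon$. For fixed $\eta,\tau,\kappa$,
we also have $K_\varepsilon\to K$ in $W^{2,1}(\R^{d+1})$, uniformly in
$\lambda$. Hence \eqref{LK} and the middle bound in \eqref{K-bounds}
hold up to errors that tend to zero in $L^1$, uniformly in $\lambda$.
Including these errors in $w_1$ and letting $\varepsilon\to0$ gives
\eqref{key}.

\subsection*{(iv) An application}
For integers $l,p\ge1$, consider the equation
\[
  \pa_tu+\pa_{x_1}\frac{u^{l+1}}{l+1}
  -\pa_{x_2}^2\frac{\abs u^pu}{p+1}=0
\]
in two space dimensions. Up to a linear change of variables, it is the
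example in \cite[Corollary 4.5]{TT} and \cite[Corollary 4.1]{EKM}. The
latter verifies \eqref{non-deg} with $1/\alpha=\max\{2l,p\}$. By Theorem
\ref{thm:main}, and by (iii) when $p=1$, bounded entropy solutions
belong to $H^s_{\loc}(\R^3_+)$ for all
\[
  s<\frac1{6+3\max\{2l,p\}} .
\]
For $l=p=1$ this is $s<1/12$, whereas \cite[Remark 4.2]{EKM} gives
$W^{s,q}_{\loc}$ with $s<1/39$ and $q<13/7$.

\end{document}
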